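\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{axiom}{Axiom}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Recovering Choice Difficulty]{Recovering Choice Difficulty from Randomness and Ordinal Confidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choice randomness and confidence need not rank Blackwell experiments as expected payoffs do. We show that, once a bonus on one option is varied, these two observables identify the expected utility lost to imperfect understanding. The analyst does not know which option is better in any state, the utility of money, the decision maker's experiment, or the scale on which confidence is reported. Under monotonicity and regularity conditions, the data determine the utility difference in every state, up to the unit of utility. With one-dimensional signals a sure/unsure report is enough, and three axioms exhaust the testable implications on bounded ranges of bonuses. The main step is a Liouville theorem for totally positive martingale kernels. It requires posterior standard deviations to grow at most linearly in the stakes, and recovery can fail at every higher power.
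\end{abstract}

\maketitle

\section{Introduction}

Experimenters treat inconsistent choices and low confidence as signs that a decision is hard. The quantity of economic interest is how much the decision maker (DM) loses by not understanding her options. \citet{CMNR}, henceforth CMNR, study the link between the signs and the loss for a Bayesian expected utility maximizer, and show that it can fail. One experiment can produce less random and more confident choices than another, and still yield a lower payoff. The reason is that payoffs are cardinal while the two proxies are ordinal. Their positive results restrict how two experiments differ, or pay only for correctness, or assume that willingness to accept (WTA) can be elicited in utils. They leave open what choice and confidence data identify, and which such data the model can generate.

This paper shows that ordinal data can identify the cardinal loss. We add one standard instrument to the design of CMNR: a bonus attached to one of the options. On each trial the DM makes one binary choice and rates her confidence. The analyst can group trials by state, but does not know the utilities in any state. He also does not know the utility of the bonus, the DM's signals, or how her ratings translate into probabilities.

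We have four results. The main one is a recovery theorem. Suppose that an option is chosen more often when its advantage is larger. Under an observable overlap condition, the data reveal the DM's full-information valuation in every state. Under further regularity conditions they also reveal her utility for the bonus, and hence her expected utility loss. No functional form is imposed, and signals can have any dimension. The recovered utilities then rank \emph{every} experiment in the same environment. The conclusion fails if we drop the bonus, the confidence ratings, or the grouping by state.

The argument has three steps. Randomness orders the states, and shows how often each switching point occurs in each state. Confidence locates the states on the money scale: if we match choices of $x$ with equally confident choices of $y$, the median state of the matched sample is the one in which the DM is truly indifferent. Optimality then supplies the cardinal scale. Each switching point is the certainty equivalent of a distribution of true valuations, and the first two steps have revealed that distribution. Utility must therefore be a harmonic function of an observable Markov kernel.

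The second result says when this last equation has only one increasing solution. We prove uniqueness for every totally positive kernel under which the posterior standard deviation grows at most linearly in the posterior mean, a bound in the spirit of Weber's law. The exponent is sharp. Recovery is also stable, in that the bounds implied by a bounded range of bonuses shrink to the true loss as the range grows.

Third, with one-dimensional signals the rating can be a single bit, ``sure'' or ``unsure,'' with an unknown threshold. For this case we give axioms that are necessary, and that are sufficient on every bounded range of bonuses. Fourth, if confidence is reported as a probability, the loss has a closed form that holds for every experiment, including the counterexamples of CMNR.

Section \ref{sec:lit} reviews related work. Section \ref{sec:main} gives the model, the negative examples and the recovery theorem. Section \ref{sec:scale} proves uniqueness of the utility scale. Section \ref{sec:other} treats binary and numerical reports, and Section \ref{sec:con} concludes.

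\section{Literature Review}\label{sec:lit}

We take the framework and the notion of understanding from CMNR. We work with a continuum of states and do not need their symmetric prior. Our theorem is consistent with their negative result, which compares levels of randomness and confidence in a fixed problem. Work on cognitive noise usually connects these observables to welfare through normal or log-normal specifications \citep{EG,KLW}. \citet{AMV} examine the degeneracy of Bayesian observer models, and \citet{OSSW} study inference from choices and valuations in the presence of noise. \citet{G} proposes the response to a subsidy as an index of complexity in a drift-diffusion model.

Several papers identify information or utility from richer primitives. \citet{CM} compare unknown experiments when the outcome of each action in each state is observed. \citet{Lu16,Lu19} uses random choice over Anscombe--Aumann acts, so the analyst can write payoffs contingent on the state. \citet{Whit} recovers a decision problem from rankings of known experiments together with some utility differences. \citet{PSM} and \citet{Lib} recover the state or the information structure from reported probabilities. In our main result the analyst has no state-contingent payoffs, no known experiment and no reported probability.

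The closest use of ordinal auxiliary data is by \citet{AFN} and \citet{BLN}. They take response time to be an unknown monotone function of the magnitude of a latent variable. We borrow their idea of exploiting a scale that is unknown but common to both options. Their method detects properties that are invariant to the unknown transformation. Here Bayesian optimality pins down a cardinal object.

Our last step resembles the recovery theorem of \citet{Ross}, where marginal utility solves an eigenvector problem; see \citet{Wal} for unbounded state spaces. Harmonic functions are well understood for random walks and L\'evy processes \citep{CD,Don,GK}, and have been studied for asymptotically homogeneous chains \citep{DKW}. Our kernels need no spatial homogeneity, and we have not found Theorem \ref{thm:liouville} in the literature. Its proof uses the variation-diminishing property of \citet{Kar}, applied to exit distributions. \citet{Fom} proves related total positivity results for hitting matrices.

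\section{Recovering Choice Difficulty}\label{sec:main}

\subsection{Definitions}

States $\omega$ are drawn from a probability space $(\Omega,\pi)$, and $\pi$ is also the DM's prior. There are two options, $x$ and $y$, with integrable utilities. The analyst attaches a bonus $b\in\R$ to $y$, where a negative bonus is a charge. The DM receives $u(x,\omega)$ from $x$ and $u(y,\omega)+v(b)$ from $y$. The function $v$ is continuous and strictly increasing with $v(0)=0$. We fix the unit of utility by $v(1)=1$. Write
\[
\Delta(\omega)=u(x,\omega)-u(y,\omega)=v(\theta(\omega)).
\]
Thus $\theta$ is the \emph{true valuation}, the bonus that would make a fully informed DM indifferent. We assume that it is well defined and that its distribution function $G$ is continuous and strictly increasing on $\R$.\footnote{Only the order of bonuses matters, so $\R$ can be replaced by any open interval containing $0$ and $1$.}

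An \emph{experiment} $\sigma$ gives, for each state, a distribution of signals $s$ in a standard Borel space. It does not vary with the bonus. The DM's \emph{switching point} is
\[
B=v^{-1}\big(\E[\Delta\mid s]\big).
\]
She chooses $x$ if $B>b$ and $y$ if $B<b$, and breaks ties using only her signal and independent randomization. Her \emph{confidence} is the posterior probability that her choice is the better one. It equals $\Pr(\theta>b\mid s)$ after $x$ and $1-\Pr(\theta>b\mid s)$ after $y$. She reports the \emph{rating} $\varphi_b(\text{confidence})$, where $\varphi_b$ is strictly increasing. This allows any over- or underconfidence that preserves order, and the distortion may change with $b$.

A \emph{model} is a tuple $M=(\theta,v,\sigma,\varphi)$ with a tie-breaking rule. Its \emph{data} consist of $(\Omega,\pi)$ and, for each $b$ and almost every $\omega$, the joint distribution of choice and rating. Let $\rho(x|\omega,b)$ be the probability of choosing $x$.

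Following CMNR, understanding is the expected payoff $W(\sigma)$ when there is no bonus. Let $W^*$ and $W_0$ be the payoffs under full information and under no information. With $z^{\pm}=\max\{\pm z,0\}$, define the \emph{loss} and the \emph{share understood} by
\[
L=W^*-W(\sigma)=\E\Delta^+-\E\, v(B)^+,\qquad
U=\frac{W(\sigma)-W_0}{W^*-W_0}=1-\frac{L}{\E\Delta^+-(\E\Delta)^+}.
\]
The share $U$ is free of units, so it can be compared across problems and people.

The next definition is our maintained restriction on experiments. It holds in the usual logit, probit and Fechnerian specifications.

\begin{defn}
A model is \emph{responsive} if $\rho(x|\omega,0)$ is a strictly increasing function of $\theta(\omega)$.
\end{defn}

Define the \emph{rank} of a state by $R(\omega)=\pi\{\omega':\rho(x|\omega',0)\le\rho(x|\omega,0)\}$. It is observable, and in a responsive model
\begin{equation}\label{eq:rank}
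R=G(\theta).
\end{equation}
The analyst does not see $B$. However,
\begin{equation}\label{eq:switch}
\Pr(B>b\mid\omega)\le\rho(x|\omega,b)\le\Pr(B\ge b\mid\omega),
\end{equation}
so the choice data at rational bonuses determine the joint distribution of $(\omega,B)$. Let $F$ be the distribution function of $B$.

Next, fix $b$. For $j\in\{x,y\}$ let $\mu_j(A)$ be the probability that $j$ is chosen and the rating lies in $A$. Let $\mu=\mu_x\wedge\mu_y$ be the largest measure dominated by both. The \emph{matched sample} keeps a trial with choice $j$ and rating $c$ with probability $(d\mu/d\mu_j)(c)$. At each rating it therefore contains equally many choices of $x$ and of $y$.

\begin{defn}
The data satisfy \emph{overlap} if, for every $b$, trials from almost every state enter the matched sample with positive probability.
\end{defn}

Overlap holds if $\mu_x$ and $\mu_y$ are not mutually singular and all states' signal distributions have the same null sets.

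A positive function $p$ is \emph{totally positive} (TP$_2$) if $p(z,w)p(z',w')\ge p(z,w')p(z',w)$ whenever $z<z'$ and $w<w'$. It is strictly TP$_2$ if the inequality is always strict.

\begin{defn}
The data are \emph{ordered} if $F$ is continuous and strictly increasing, and the distribution of $(B,R)$ has a positive, continuous, strictly TP$_2$ density $k$ on $\R\times(0,1)$ relative to the product of its marginals.
\end{defn}

For smooth data this says that the slopes $-\partial\rho(x|\omega,b)/\partial b$ have a monotone likelihood ratio in the rank. Overlap and ordering are properties of the data. The last condition is a property of a model.

\begin{defn}
A model satisfies the \emph{Weber bound} if $\operatorname{Var}(\Delta\mid B)\le C(1+v(B)^2)$ almost surely, for some constant $C$.
\end{defn}

The bound holds whenever utility is bounded. It also holds when $\Delta$ is normal with normal noise, and when $1+\Delta$ is log-normal with normal noise on the log scale.

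\subsection{What Partial Data Cannot Reveal}\label{sec:neg}

Each of the following examples withholds one part of the data. All of the models in them satisfy the conditions just defined.\footnote{They are scalar models in the sense of Section \ref{sec:binary}, so they are responsive and have ordered data. Overlap holds because every high level of confidence has positive density after either choice.} Let $\Phi$ be the standard normal distribution function.

\begin{example}[No bonus]
Let $\theta$ and $\epsilon$ be independent standard normals, and let $v$ be odd and bounded. Under $\sigma$ the signal is $\theta+\epsilon$, and under $\sigma'$ it is $\theta^3+\epsilon$. At $b=0$ the DM chooses $x$ after a positive signal. So the state-by-state distribution of choice and confidence does not depend on $v$. Yet
\[
W(\sigma)-W(\sigma')=2\int_0^\infty v(\theta)\,[\Phi(\theta)-\Phi(\theta^3)]\,d\Phi(\theta).
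\]
The bracket is negative for $\theta>1$. The difference is therefore negative when $v$ is, on $(0,\infty)$, close to a multiple of $\one_{(1,\infty)}$. The bracket integrates to at least $\Phi'(1)^2/4>0.014$ over $(0,1)$ and to at least $-\Phi(-1)^2/2>-0.013$ over $(1,\infty)$. The difference is therefore positive when $v$ is close to $1$ on $(0,\infty)$. The same data are consistent with both rankings. $\Box$
\end{example}

\begin{example}[No confidence]
Let $s\sim N(0,1)$ and $\omega\mid s\sim N(s,1)$. Take any bounded, continuous, strictly increasing $g$ with $\E[g(\omega)\mid s=0]=0$. Up to a common scale, set $\Delta=g(\omega)$ and $v(b)=\E[g(\omega)\mid s=b]$. Then $B=s$ for every such $g$. Choices at all bonuses and in all states reveal neither the stakes nor which option is better in any state. $\Box$
\end{example}

\begin{example}[No grouping by state]
Let $v(b)=b$, $s\sim N(0,1)$ and $\theta\mid s\sim N(s,\tau^2)$. With $\varphi_b=\tau\Phi^{-1}$, the DM chooses $x$ when $s>b$ and reports $|s-b|$. The pooled data do not depend on $\tau$, while $U=(1+\tau^2)^{-1/2}$ takes every value in $(0,1)$. $\Box$
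\end{example}

\subsection{The Recovery Theorem}

With all three parts of the data, the ambiguity disappears.

\begin{theorem}\label{thm:main}
Let $M$ be a responsive model whose data satisfy overlap. Let $M'$ be any responsive model with the same data.
\begin{enumerate}
\item $\theta'=\theta$ almost surely, and $(\omega,B')$ has the same distribution as $(\omega,B)$.
\item If the data are ordered and $M$ satisfies the Weber bound, then $v'=v$. Hence $\Delta'=\Delta$ almost surely, $L'=L$ and $U'=U$.
\item The conclusion of (2) also holds, without ordering, if $v$ and $v'$ are bounded, $F$ has full support, and the distribution of $\theta$ given $B=b$ has a version that is weakly continuous in $b$ and is never a point mass.
\end{enumerate}
\end{theorem}

Part (2) does not ask $M'$ to satisfy the Weber bound. An analyst who finds one rationalization that satisfies it has found the only possible utilities.

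To see where the cardinal information comes from, suppose that on trials with a switching point of \$5 the true valuation is \$0, \$5 or \$10, with probabilities $0.2$, $0.5$ and $0.3$. Optimality requires $v(5)=0.5\,v(5)+0.3\,v(10)$, so $v(5)/v(10)=0.6$. In general there is one such equation for each switching point.

We use two lemmas. The first removes the unknown rating scale.

\begin{lemma}\label{lem:match}
In a responsive model whose data satisfy overlap, $G(b)$ is the unique median of $R$ in the matched sample at bonus $b$.
\end{lemma}

\begin{proof}
Whether a trial is kept depends only on the signal and on independent randomization. A trial with rating $c$ has $\Pr(\theta>b\mid s)=\varphi_b^{-1}(c)$ if $x$ was chosen, and $1-\varphi_b^{-1}(c)$ if $y$ was chosen. By iterated expectations,
\[
\Pr(\text{kept},\ \theta>b)=\int\varphi_b^{-1}\,d\mu+\int(1-\varphi_b^{-1})\,d\mu=\int d\mu=\tfrac12\Pr(\text{kept}).
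\]
By \eqref{eq:rank}, $\theta>b$ is the event $R>G(b)$. By overlap, $R$ has an almost everywhere positive density on $(0,1)$ in the matched sample, so its median is unique.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $p$ be positive, continuous and TP$_2$ on a product of open intervals, and let $\nu$ be a measure on the second interval. Suppose $\int p(z,w)|g(w)|\,\nu(dw)$ is finite for a dense set of $z$ in an open interval $J$. Then it is finite for all $z\in J$, and $\int p(z,w)g(w)\,\nu(dw)$ is continuous on $J$.
\end{lemma}

\begin{proof}
Fix $w_0$, and take $z_1<z_2$ in the dense set. For $z\in[z_1,z_2]$, total positivity gives
\[
\frac{p(z,w)}{p(z,w_0)}\le\frac{p(z_1,w)}{p(z_1,w_0)}+\frac{p(z_2,w)}{p(z_2,w_0)}.
\]
The first term suffices for $w\le w_0$ and the second for $w\ge w_0$. Now apply dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Part 1.} Ranks and matched samples are functions of the data. Lemma \ref{lem:match} gives $G'=G$, and \eqref{eq:rank} gives $\theta'=G^{-1}(R)=\theta$. The claim about switching points follows from \eqref{eq:switch}.

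Both models therefore have the same conditional distribution $P(b,\cdot)$ of the true valuation given switching point $b$. Write $Pg(b)=\int g\,dP(b,\cdot)$. Conditioning $v(B)=\E[v(\theta)\mid s]$ on $B$, and doing the same in $M'$, gives
\begin{equation}\label{eq:harm}
Pv=v\quad\text{and}\quad Pv'=v'\qquad F\text{-almost everywhere}.
\end{equation}

\textit{Part 2.} With ordered data we can take
\begin{equation}\label{eq:kernel}
P(b,d\theta)=k(b,G(\theta))\,G(d\theta).
\end{equation}
Since $F$ has full support, Lemma \ref{lem:cont} shows that $P(b,\cdot)$ is a probability measure for every $b$. It also shows that \eqref{eq:harm} and the Weber bound hold for every $b$. Change variables by $z=v(b)$ and $w=v(\theta)$. We obtain a kernel on the open interval $v(\R)$ with a positive, continuous, TP$_2$ density. Its mean is $z$, and its second moment is at most $(C+1)(1+z^2)$. The function $h=v'\circ v^{-1}$ is continuous, increasing and harmonic for this kernel. By Theorem \ref{thm:liouville} below, $h$ is affine. Since $h(0)=0$ and $h(1)=1$, we have $v'=v$. Finally, $L$ and $U$ depend only on $v$ and the distributions of $\theta$ and $B$.

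\textit{Part 3.} By weak continuity and full support, \eqref{eq:harm} holds everywhere. Choose constants so that $g=v'-c_0-c_1v$ vanishes at $\pm\infty$. Suppose $g$ takes a positive value, and let $b^*$ be its largest maximizer. Since $Pg(b^*)=g(b^*)$, the measure $P(b^*,\cdot)$ is concentrated on maximizers of $g$, and so on $(-\infty,b^*]$. Since $Pv(b^*)=v(b^*)$, it is then a point mass, a contradiction. The same argument applies to $-g$. So $g=0$, and the normalization gives $v'=v$.
\end{proof}

The conditions of the theorem need to hold for only one experiment.

\begin{corollary}
Suppose one experiment satisfies the conditions of part (2) or (3). Then for any experiments $\sigma$ and $\sigma'$ in the same environment, responsive or not, $W(\sigma)-W(\sigma')$ is identified from their state-by-state choice frequencies at $b=0$.
\end{corollary}

\begin{proof}
The difference equals $\int\Delta(\omega)[\rho_\sigma(x|\omega,0)-\rho_{\sigma'}(x|\omega,0)]\,\pi(d\omega)$, and $\Delta$ is identified.
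\end{proof}

\section{Uniqueness of the Utility Scale}\label{sec:scale}

\subsection{A Liouville Theorem}

Let $I=(\alpha,\beta)$ with $-\infty\le\alpha<0<\beta\le\infty$. Let $P(z,dw)=p(z,w)\,\nu(dw)$ be a Markov kernel on $I$, where $\nu$ is a probability measure with full support and $p$ is positive, continuous and TP$_2$. A function $h$ on $I$ is \emph{harmonic on $J$} if $P|h|<\infty$ and $Ph=h$ at every point of $J$. It is \emph{harmonic} if this holds on $I$.

\begin{theorem}\label{thm:liouville}
Suppose $\int w\,P(z,dw)=z$ and $\int w^2\,P(z,dw)\le C(1+z^2)$ for all $z\in I$. Then every continuous, nondecreasing harmonic function is affine.
\end{theorem}

The difficult case is an infinite endpoint. There we kill the associated chain at zero and subtract from $h$ as large a multiple of the identity as we can. Total positivity forces the remainder to be monotone, and the moment bound then forces it to vanish.

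\begin{proof}
Let $h$ be such a function, with $h(0)=0$. Let $(Z_n)$ be the Markov chain with kernel $P$, and let $\Pr_z$ and $\E_z$ refer to the chain started at $z$. We use two standard facts.
\begin{itemize}
\item[(a)] If $z\le z'$ and $A\subseteq I$ is a nondegenerate interval, then $P(z',\cdot\mid A)$ first-order stochastically dominates $P(z,\cdot\mid A)$. This follows from the monotone likelihood ratio.
\item[(b)] If $J\subset I$ is compact and $O\subseteq I$ is open and nonempty, then $\inf_{z\in J}P(z,O)>0$. By the conditional Borel--Cantelli lemma, almost every path that visits some compact set infinitely often visits every nonempty open set infinitely often.
\end{itemize}
For $r\in(0,\beta)$ define
\[
T=\min\{n\ge0:Z_n\le0\},\qquad \tau_r=\min\{n\ge 0:Z_n\notin(0,r)\},\qquad A_r=\{Z_{\tau_r}\ge r\}.
\]

\smallskip
\textit{Step 1: Stopping.} Let $g$ be continuous, and harmonic on an open interval containing $[0,r]$. By (b), $\E_z\tau_r<\infty$. By Lemma \ref{lem:cont}, $P|g|$ is bounded on $[0,r]$. Hence $\E_z|g(Z_{\tau_r})|\le\E_z\tau_r\cdot\sup_{[0,r]}P|g|<\infty$ for $0<z<r$. The stopped martingale is therefore dominated by an integrable variable, and
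\begin{equation}\label{eq:stop}
g(z)=\E_z\,g(Z_{\tau_r})\qquad(0<z<r).
\end{equation}
Next, let $\gamma\ge0$ be nonincreasing on $(\alpha,0]$. Conditioning on the position just before time $T$ and using (a),
\begin{equation}\label{eq:under}
\E_z[\gamma(Z_T);\,T<\infty]\le\E_0[\gamma(Z_1)\mid Z_1\le0]\qquad(z>0).
\end{equation}
Let $K<\infty$ be the right side for $\gamma(w)=|w|+|h(w)|$. Note that $\tau_r=T$ on the complement of $A_r$.

\smallskip
\textit{Step 2: If $\beta<\infty$, then $h$ is bounded on $(0,\beta)$.} Fix $z>0$ and let $r>z$. Applied to the identity, \eqref{eq:stop} gives $\Pr_z(A_r)\ge z/\beta$. Applied to $h$, it gives $h(z)\ge h(r)\Pr_z(A_r)-K$. So $h(r)\le\beta(h(z)+K)/z$.

\smallskip
\textit{Step 3: If $\beta=\infty$, then $h(z)-cz$ is bounded on $(0,\infty)$ for some $c$.} By \eqref{eq:stop} and \eqref{eq:under}, $r\Pr_z(A_r)\le z+K$. So $\Pr_z(A_r)\to0$ as $r\to\infty$, and $T<\infty$ almost surely. For $z>0$ put
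\[
e(z)=z-\E_zZ_T,\qquad \hat h(z)=h(z)-\E_zh(Z_T).
\]
Then $z\le e(z)\le z+K$ and $0\le h(z)\le\hat h(z)\le h(z)+K$. Let $c=\inf_{z>0}\hat h(z)/e(z)$ and $f=\hat h-ce$. Thus $f\ge0$ and $\inf f/e=0$. It suffices to show that $f=0$. By \eqref{eq:stop} and the strong Markov property,
\begin{equation}\label{eq:killed}
e(z)=\E_z[e(Z_{\tau_r});A_r],\qquad f(z)=\E_z[f(Z_{\tau_r});A_r]\qquad(0<z<r).
\end{equation}

We first show that $f$ is nondecreasing. Call $\xi$ \emph{single crossing} if there are no $z<z'$ with $\xi(z)>0>\xi(z')$. Fix $r>0$ and $\lambda>0$. Let $\xi_0$ equal $-\lambda$ on $(\alpha,0]$, zero on $(0,r)$, and $f$ on $[r,\infty)$. Let $\xi_n(z)=\E_z\,\xi_0(Z_{\tau_r\wedge n})$. Then $\xi_{n+1}=P\xi_n$ on $(0,r)$ and $\xi_{n+1}=\xi_0$ elsewhere.

The function $\xi_0$ is single crossing. Suppose $\xi_n$ is, and let $w_0=\sup\{w:\xi_n(w)<0\}\in[0,r]$. Then $\xi_n\le0$ to the left of $w_0$ and $\xi_n\ge0$ to the right. By total positivity, the integrand in
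\[
\frac{P\xi_n(z)}{p(z,w_0)}=\int\xi_n(w)\,\frac{p(z,w)}{p(z,w_0)}\,\nu(dw)
\]
is nondecreasing in $z$ for every $w$. So $P\xi_n$ is single crossing. So is $\xi_{n+1}$, because it is negative on $(\alpha,0]$ and nonnegative on $[r,\infty)$.

Single crossing survives pointwise limits. By \eqref{eq:killed}, $\xi_n(z)\to f(z)-\lambda\Pr_z(A_r^c)$ on $(0,r)$. Since $\lambda>0$ was arbitrary, $f(z)/\Pr_z(A_r^c)$ is nondecreasing on $(0,r)$. Letting $r\to\infty$ shows that $f$ is nondecreasing.

We next bound the overshoot. Let $r\ge1$. Started at $2r$, the chain has $\E_{2r}[Z_1;Z_1\ge r]\ge r$ and $\E_{2r}Z_1^2\le5Cr^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:PZ}
\Pr\nolimits_{2r}(Z_1\ge r)\ge\frac1{5C},\qquad
\E_{2r}[Z_1\mid Z_1\ge r]\le\frac{\E_{2r}Z_1^2}{\E_{2r}[Z_1;Z_1\ge r]}\le5Cr.
\end{equation}
By (a), the second bound also holds from every starting point below $r$. Conditioning on the position just before $\tau_r$,
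\begin{equation}\label{eq:over}
\E_z[Z_{\tau_r};A_r]\le5Cr\,\Pr\nolimits_z(A_r)\qquad(0<z<r).
\end{equation}
Hence $e(z)\le(5Cr+K)\Pr_z(A_r)$. Using \eqref{eq:killed} and the monotonicity of $f$,
\[
f(z)\ge f(r)\Pr\nolimits_z(A_r)\ge\frac{f(r)\,e(z)}{5Cr+K}.
\]
It follows that $\limsup_{r\to\infty}f(r)/r\le5C\inf f/e=0$. One more use of \eqref{eq:killed} gives
\[
f(z)\le e(z)\sup_{w\ge r}\frac{f(w)}{e(w)}\longrightarrow0\qquad(r\to\infty).
\]
So $f=0$.

\smallskip
\textit{Step 4: Conclusion.} By reflection, Steps 2 and 3 also apply at $\alpha$. Note that a continuous harmonic function with a global extremum in $I$ is constant, because $P(z,\cdot)$ has full support.

Suppose both endpoints are finite. Then $h$ has finite limits there. Subtract the affine function with the same limits. The remainder is either zero or has a nonzero interior extremum, and the latter is impossible.

Suppose exactly one endpoint is finite, say $\alpha$. Subtracting an affine function from $h$ gives a bounded harmonic $g$ with $g(\alpha+)=0$. The martingale $Z_n$ is bounded below, so it converges to a finite limit. By (b) the limit is not in $I$, so it is $\alpha$. Hence $g(z)=\lim_n\E_zg(Z_n)=0$.

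Suppose $I=\R$, and let $c_+$ and $c_-$ be the slopes given by Step 3 at the two ends. If they differ, $h(z)-\frac12(c_++c_-)z$ tends to $+\infty$ at both ends or to $-\infty$ at both ends. It then has an extremum without being constant, which is impossible. So $g(z)=h(z)-c_+z$ is bounded. From any $z>0$, \eqref{eq:under} and Markov's inequality give $Z_T\in[-2K,0]$ with probability at least $1/2$. With the reflected statement, there is a compact set that the chain reaches with probability at least $1/2$ from every starting point. By L\'evy's zero--one law it visits that set infinitely often. By (b) it visits every nonempty open set infinitely often. The bounded martingale $g(Z_n)$ converges, so the continuous function $g$ is constant.
\end{proof}

\subsection{The Weber Bound Is Sharp}

Linear growth cannot be replaced by any higher power, even when valuations and signals are jointly normal.

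\begin{proposition}\label{prop:sharp}
For every $\varepsilon>0$ there are two responsive models that have the same ordered data with overlap, that both satisfy
\[
\operatorname{Var}(\Delta\mid B)^{1/2}\le C(1+|v(B)|)^{1+\varepsilon},
\]
and that have different losses.
\end{proposition}

\begin{proof}
Choose $a\in(1/\sqrt2,1)$ with $\gamma=a^2/(2a^2-1)<1+\varepsilon$, and let $\eta\in(0,1)$. Let $s\sim N(0,\eta^2)$, and let $\theta$ given $s$ have distribution $P(s,\cdot)=N(as,1-a^2)$. The functions $g_\lambda(b)=e^{-\lambda^2/2}\sinh(\lambda b)$ satisfy $Pg_\lambda=g_{a\lambda}$. Define
\[
v_1(b)=\int_0^\infty g_\lambda(b)\,\frac{d\lambda}{\lambda}=\sqrt{\frac\pi2}\int_0^be^{z^2/2}dz,
\qquad
v_2=v_1+\sum_{j\in\mathbb Z}g_{a^j}.
\]
Both are odd, continuous and strictly increasing. For $\lambda\le1$ we have $|g_\lambda(b)|\le\lambda\sinh|b|$, and for all $\lambda>0$ we have $|g_\lambda(b)|\le e^{b^2/2}e^{-(\lambda-|b|)^2/2}$. Hence there are positive constants with
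\[
\frac{c_1e^{b^2/2}}{1+|b|}\le1+|v_1(b)|\le1+|v_2(b)|\le c_2e^{b^2/2}.
\]
This justifies exchanging $P$ with the integral and the sum, so $Pv_i=v_i$. It also shows that $v_i(\theta)$ is integrable, since $\theta$ has variance less than one.

Let model $i$ have utility $\bar v_i=v_i/v_i(1)$, and let both models use the same rating scale. In both, $B=s$, so they have the same data. Joint normality gives responsiveness, ordering and overlap. Since $\E[e^{\theta^2}\mid s]=(2a^2-1)^{-1/2}e^{\gamma s^2}$ and $\gamma<1+\varepsilon$, both satisfy the stated bound.

The derivative of $v_2$ is the two-sided Laplace transform of a measure with atoms, while that of $v_1$ is the transform of an atomless measure. So $\bar v_1\neq\bar v_2$. By symmetry the loss in model $i$ is $2\,\E[P\bar v_i^+(s);\,s<0]$. The function $P\bar v_i^+$ is bounded on $s<0$ and does not depend on $\eta$. Suppose the two losses agreed for every $\eta\in(0,1)$. Uniqueness of Laplace transforms in the variable $s^2$ would give $P\bar v_1^+=P\bar v_2^+$ on $s<0$. Completeness of the normal location family would then give $\bar v_1^+=\bar v_2^+$, and so $\bar v_1=\bar v_2$. Hence the losses differ for some $\eta$.
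\end{proof}

\subsection{Bounded Ranges of Bonuses}

Theorem \ref{thm:main} uses every bonus. The next result shows that extreme bonuses matter little, and it gives a way to compute $v$. Let $P$ be the kernel \eqref{eq:kernel}. For $n\ge2$ let $\chi_n(b)=\min\{(|b|-n)^+,1/2\}$. Let $\zeta_n$ be the limit, starting from zero, of the iteration
\begin{equation}\label{eq:iterate}
\zeta\longmapsto(1-\chi_n)\,P\zeta+\chi_n\one_{(0,\infty)}.
\end{equation}
The number $\zeta_n(b)$ has a simple meaning. Start from the switching point $b$, draw a true valuation from $P(b,\cdot)$, treat it as a new switching point, and repeat. Stop at each point with probability $\chi_n$. Then $\zeta_n(b)$ is the probability of stopping above zero.

\begin{proposition}\label{prop:bounded}
Let $M$ satisfy the conditions of Theorem \ref{thm:main}(2).
\begin{enumerate}
\item For each $n$, let $M_n$ be any responsive model that has the same data as $M$ at all bonuses in $[-n,n]$. Then $v_n\to v$ pointwise and $L_n\to L$.
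\item For every $b$, $\ \displaystyle v(b)=\lim_{n\to\infty}\frac{\zeta_n(b)-\zeta_n(0)}{\zeta_n(1)-\zeta_n(0)}$.
\end{enumerate}
\end{proposition}

The proof is in Section \ref{sec:app}. Because the models $M_n$ are arbitrary, part (1) says that the sharp bounds on the loss converge to $L$.

\section{Other Confidence Reports}\label{sec:other}

\subsection{Sure or Unsure}\label{sec:binary}

Call a model \emph{scalar} if it has the following properties.
\begin{itemize}
\item The signal is a real number with a continuous, strictly increasing distribution function, and it depends on the state only through $\theta$.
\item The pair $(s,\theta)$ has a positive, continuous, strictly TP$_2$ density relative to the product of its marginals.
\item For every $b$, $\Pr(\theta>b\mid s)$ tends to $1$ as $s\to\infty$ and to $0$ as $s\to-\infty$.
\end{itemize}
In a scalar model $\E[\Delta\mid s]$ is strictly increasing, and it is continuous by Lemma \ref{lem:cont}. For $s>0$, the monotone likelihood ratio gives
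\[
\E[\Delta^-\mid s]\le\Pr(\theta<0\mid s)\,\E[\Delta^-\mid\theta<0,\ s=0].
\]
The right side vanishes as $s\to\infty$, so $\E[\Delta\mid s]\to\sup v$. The other end is symmetric. Thus $B$ is an increasing homeomorphism of the signal, and we may take $s=B$. In particular, scalar models are responsive and have ordered data.

Now replace the rating by a binary report. The DM says ``sure'' when her confidence is at least $\kappa(b)$, where $\kappa$ is an unknown function. We require all four combinations of choice and report to have positive probability at each $b$. Consider the following conditions on the resulting data.

\begin{axiom}\label{ax:1}
The rank $R$ is uniform on $(0,1)$, and $\rho(x|\omega,b)=\int_b^\infty k(s,R(\omega))\,F(ds)$. Here $F$ is a continuous, strictly increasing distribution function, and $k$ is the positive, continuous, strictly TP$_2$ density of a distribution with marginals $F$ and uniform, relative to their product. For each $t\in(0,1)$, the function $Q(s,t)=\int_t^1k(s,t')\,dt'$ tends to $1$ as $s\to\infty$ and to $0$ as $s\to-\infty$.
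\end{axiom}

\begin{axiom}\label{ax:2}
For each $b$ there are bonuses $\underline b<b<\overline b$ such that, in almost every state,
\[
\Pr(x,\text{sure}\mid\omega,b)=\rho(x|\omega,\overline b),\qquad
\Pr(y,\text{sure}\mid\omega,b)=1-\rho(x|\omega,\underline b).
\]
\end{axiom}

Axiom \ref{ax:2} says that being sure is equivalent to keeping one's choice against a less favorable bonus. Since $Q(s,\cdot)$ falls continuously and strictly from $1$ to $0$, there is a unique $t(b)$ with
\begin{equation}\label{eq:balance}
Q(\overline b,t(b))+Q(\underline b,t(b))=1.
\end{equation}

\begin{axiom}\label{ax:3}
The function $t$ is an increasing bijection from $\R$ onto $(0,1)$.
\end{axiom}

\begin{theorem}\label{thm:bit}~
\begin{enumerate}
\item Two scalar models with the same sure/unsure data have the same $\theta$ and the same distribution of $(\omega,B)$. If one of them satisfies the Weber bound, they have the same $v$, $L$ and $U$.
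\item The sure/unsure data of a scalar model satisfy Axioms \ref{ax:1}--\ref{ax:3}. Conversely, if data satisfy these axioms, then for every $n$ some scalar model with bounded $v$ reproduces them at all bonuses in $[-n,n]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a scalar model with $s=B$. Axiom \ref{ax:1} restates the definition. The posterior probability that $x$ is better is $Q(B,G(b))$, which is continuous and strictly increasing in $B$. Because all four responses occur, there are $\underline b<b<\overline b$ with
\[
Q(\overline b,G(b))=\kappa(b)=1-Q(\underline b,G(b)).
\]
The DM is sure of $x$ exactly when $B\ge\overline b$, and sure of $y$ exactly when $B\le\underline b$. This gives Axiom \ref{ax:2}. It also gives $t(b)=G(b)$, and hence Axiom \ref{ax:3}.

The choice data determine $R$, $F$ and $k$. The frequencies of the two sure responses equal $1-F(\overline b)$ and $F(\underline b)$, so they determine $\overline b$ and $\underline b$. Then \eqref{eq:balance} determines $G$, and $\theta=G^{-1}(R)$. The rest of part (1) follows as in the proof of Theorem \ref{thm:main}.

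For the converse, let $n\ge2$. Set $G=t$ and $\theta=G^{-1}(R)$, and give the signal the density $k(s,R(\omega))$ relative to $F$. The posterior after $s$ is then the measure $P(s,\cdot)$ of \eqref{eq:kernel}. By Lemma \ref{lem:zeta} in Section \ref{sec:app}, $\zeta_n$ is bounded, continuous, strictly increasing, and harmonic on $[-n,n]$. Let $v$ be its affine normalization. Then $\E[\Delta\mid s]$ is strictly increasing and equals $v(s)$ on $[-n,n]$. So at each $b\in[-n,n]$ the DM chooses $x$ when $s>b$ and $y$ when $s<b$. Set $\kappa(b)=Q(\overline b,G(b))$. By \eqref{eq:balance}, she is sure of $x$ when $s\ge\overline b$ and sure of $y$ when $s\le\underline b$. By Axioms \ref{ax:1} and \ref{ax:2} this reproduces the data. For $|b|>n$, take $\kappa(b)$ close enough to one that all four responses occur.
\end{proof}

\begin{rem}
If the switching point is recorded on each trial, part (1) survives noise in the reports. Suppose the probability of ``sure'' at bonus $b$ is an unknown, continuous, strictly increasing function of confidence. Choose switching points $\underline b<b<\overline b$ at which this probability is the same. Such a pair exists because confidence tends to one on both sides. The two points carry equal confidence, so \eqref{eq:balance} again determines $G(b)$.
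\end{rem}

\subsection{Numerical Confidence}

Suppose instead that the DM reports her confidence as a probability. Then we need neither responsiveness nor grouping by state. For $j\in\{x,y\}$, let $D_j(b)$ be the frequency of choosing $j$ at bonus $b$, multiplied by one minus the average confidence on those trials.

\begin{proposition}\label{prop:numeric}~
\begin{enumerate}
\item For every experiment, $\displaystyle L=\int_0^\infty\big[D_y(b)-D_x(b)\big]\,dv(b)$.
\item If the switching point is also recorded on each trial, the pooled data identify the distribution of $(\theta,B)$. They then identify $v$, $L$ and $U$ under the conditions in part (2) or (3) of Theorem \ref{thm:main}, with $G(\theta)$ in place of $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
For all but countably many $b$, iterated expectations give $D_y(b)=\Pr(B\le b<\theta)$ and $D_x(b)=\Pr(\theta\le b<B)$. Their difference is $\Pr(\theta>b)-\Pr(B>b)$. Its integral against $dv$ over $(0,\infty)$ is $\E\,v(\theta)^+-\E\,v(B)^+=L$.

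For part (2), each trial reveals $\Pr(\theta>b\mid s)$. Averaging this conditional on $B$ gives $\Pr(\theta>b\mid B)$. Parts (2) and (3) of Theorem \ref{thm:main} used the data only through this joint distribution.
\end{proof}

Part (1) is the familiar area between an informed and an uninformed demand curve, as in \citet{AT}. Here confidence reports stand in for an information treatment. The proof does not use our assumptions on $G$, so it also covers the finite examples of CMNR. It explains why confidence can mislead in them. Average confidence is one minus the \emph{sum} of $D_x$ and $D_y$ at a single bonus, whereas the loss integrates their \emph{difference} across bonuses.

\section{Concluding Remarks}\label{sec:con}

\subsection{Summary}
Randomness and confidence carry complementary information. The first reveals how switching points vary across states, and the second reveals what those states are worth in money. Bayesian optimality converts the two into utils. Choice difficulty can therefore be measured from ordinal responses, even though neither observable is a reliable index of it.

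\subsection{Assumptions and Robustness}
Like CMNR, we assume that the DM updates correctly and reports truthfully; \citet{PS} study the incentives for such reports. We also assume that her prior is the distribution of states in the data, and that she uses the same rating scale after either choice. The experiment must not respond to the bonus, which suggests announcing the bonus after the options have been inspected.

Expected utility and separability of the bonus enter only through \eqref{eq:harm}. Part (1) of Theorem \ref{thm:main} requires only that choices follow a switching point and that ratings order posterior probabilities. So the probability of a mistake, and the distribution of its cost in money, are identified for a wider class of preferences.

\subsection{Extensions}
Our results concern population data, and we leave rates of estimation open. The axioms cover scalar models on bounded ranges of bonuses. We do not have a characterization for general signals, or a recovery theorem for menus with more than two options.

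{\small
\begin{thebibliography}{99}

\bibitem[Acerbi et~al.(2014)]{AMV} Acerbi, L., W.~J. Ma and S. Vijayakumar (2014). A framework for testing identifiability of Bayesian models of perception. \emph{Advances in Neural Information Processing Systems} 27.

\bibitem[Allcott and Taubinsky(2015)]{AT} Allcott, H. and D. Taubinsky (2015). Evaluating behaviorally motivated policy: Experimental evidence from the lightbulb market. \emph{American Economic Review} 105.

\bibitem[Al\'os-Ferrer et~al.(2021)]{AFN} Al\'os-Ferrer, C., E. Fehr and N. Netzer (2021). Time will tell: Recovering preferences when choices are noisy. \emph{Journal of Political Economy} 129.

\bibitem[Benkert et~al.(2026)]{BLN} Benkert, J.-M., S. Liu and N. Netzer (2026). Time is knowledge: Response times in binary response models. arXiv:2408.14872.

\bibitem[Caplin and Martin(2021)]{CM} Caplin, A. and D. Martin (2021). Comparison of decisions under unknown experiments. \emph{Journal of Political Economy} 129.

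\bibitem[Chambers et~al.(2026)]{CMNR} Chambers, C.~P., Y. Masatlioglu, P. Natenzon and C. Raymond (2026). Measuring choice difficulty. arXiv:2604.26761.

\bibitem[Choquet and Deny(1960)]{CD} Choquet, G. and J. Deny (1960). Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{Comptes Rendus de l'Acad\'emie des Sciences} 250.

\bibitem[Denisov et~al.(2013)]{DKW} Denisov, D., D. Korshunov and V. Wachtel (2013). Harmonic functions and stationary distributions for asymptotically homogeneous transition kernels on $Z^+$. arXiv:1312.2201.

\bibitem[Doney(1998)]{Don} Doney, R.~A. (1998). The Martin boundary and ratio limit theorems for killed random walks. \emph{Journal of the London Mathematical Society} 58.

\bibitem[Enke and Graeber(2023)]{EG} Enke, B. and T. Graeber (2023). Cognitive uncertainty. \emph{Quarterly Journal of Economics} 138.

\bibitem[Fomin(2001)]{Fom} Fomin, S. (2001). Loop-erased walks and total positivity. \emph{Transactions of the American Mathematical Society} 353.

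\bibitem[Gon\c{c}alves(2024)]{G} Gon\c{c}alves, D. (2024). Speed, accuracy, and complexity. arXiv:2403.11240.

\bibitem[Grzywny and Kwa\'snicki(2023)]{GK} Grzywny, T. and M. Kwa\'snicki (2023). Liouville's theorems for L\'evy operators. arXiv:2301.08540.

\bibitem[Karlin(1968)]{Kar} Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.

\bibitem[Khaw et~al.(2021)]{KLW} Khaw, M.~W., Z. Li and M. Woodford (2021). Cognitive imprecision and small-stakes risk aversion. \emph{Review of Economic Studies} 88.

\bibitem[Libgober(2021)]{Lib} Libgober, J. (2021). Hypothetical beliefs identify information. Working paper.

\bibitem[Lu(2016)]{Lu16} Lu, J. (2016). Random choice and private information. \emph{Econometrica} 84.

\bibitem[Lu(2019)]{Lu19} Lu, J. (2019). Bayesian identification: A theory for state-dependent utilities. \emph{American Economic Review} 109.

\bibitem[O'Donoghue et~al.(2026)]{OSSW} O'Donoghue, T., C. Sprenger, P.~H. Sung and B. Wincelberg (2026). Measuring economic preferences in the presence of noise: The connections between choices and valuations. arXiv:2609.12291.

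\bibitem[P\k{e}ski and Stewart(2025)]{PS} P\k{e}ski, M. and C. Stewart (2025). Nondistortionary belief elicitation. arXiv:2506.12167.

\bibitem[Prelec et~al.(2017)]{PSM} Prelec, D., H.~S. Seung and J. McCoy (2017). A solution to the single-question crowd wisdom problem. \emph{Nature} 541.

\bibitem[Ross(2015)]{Ross} Ross, S. (2015). The recovery theorem. \emph{Journal of Finance} 70.

\bibitem[Walden(2017)]{Wal} Walden, J. (2017). Recovery with unbounded diffusion processes. \emph{Review of Finance} 21.

\bibitem[Whitmeyer(2024)]{Whit} Whitmeyer, M. (2024). Can one hear the shape of a decision problem? arXiv:2403.06344.

\end{thebibliography}
}

\section{Appendix: Bounded Ranges of Bonuses}\label{sec:app}

The first lemma uses only the form \eqref{eq:kernel} of the kernel. It does not assume that any model rationalizes the data.

\begin{lemma}\label{lem:zeta}
The iteration \eqref{eq:iterate} converges. Its limit $\zeta_n$ takes values in $[0,1]$, is continuous and strictly increasing, and is harmonic on $[-n,n]$.
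\end{lemma}

\begin{proof}
The image of $\zeta$ under \eqref{eq:iterate} equals $(1-\chi_n)P\zeta$ on $(-\infty,0]$ and $1-(1-\chi_n)(1-P\zeta)$ on $[0,\infty)$. The factor $1-\chi_n$ is positive, nondecreasing on the first interval and nonincreasing on the second. So the map preserves the class of nondecreasing functions with values in $[0,1]$. It is also monotone, so the iterates increase to a nondecreasing fixed point $\zeta_n$, which is continuous by Lemma \ref{lem:cont}.

A constant fixed point would have to equal $1$ on $(n,\infty)$ and $0$ on $(-\infty,-n)$, so $\zeta_n$ is not constant. By strict total positivity and full support, $P\zeta_n$ is strictly increasing with values in $(0,1)$. The two formulas above then show that $\zeta_n$ is strictly increasing. It is harmonic wherever $\chi_n=0$.
\end{proof}

\begin{lemma}\label{lem:stable}
Assume the conditions of Theorem \ref{thm:liouville}, with $p$ strictly TP$_2$ and $1\in I$. Let $I_n\supset[0,1]$ be open intervals increasing to $I$. Let $h_n$ be continuous, nondecreasing functions on $I$ that are harmonic on $I_n$, with $h_n(0)=0$ and $h_n(1)=1$. Then $\sup_nP|h_n|(0)<\infty$. Moreover, $h_n$ converges to the identity pointwise and in $L^1(P(z,\cdot))$ for every $z$.
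\end{lemma}

\begin{proof}
\textit{Local bounds.} The ratio $p(1,w)/p(0,w)$ is continuous and strictly increasing, and has mean one under $P(0,\cdot)$. So $d(w)=p(1,w)-p(0,w)$ has the sign of $w-w_0$ for some $w_0\in I$. Since $\int d\,d\nu=0$,
\[
1=Ph_n(1)-Ph_n(0)=\int|d(w)|\,|h_n(w)-h_n(w_0)|\,\nu(dw).
\]
By monotonicity and full support, $h_n(w)-h_n(w_0)$ is bounded in $n$ for each $w$. As $h_n(0)=0$, the functions $h_n$ are uniformly bounded on compact sets. Outside a compact neighborhood of $w_0$ we have $|d|\ge\delta\,p(0,\cdot)$ for some $\delta>0$. Therefore $K_1=\sup_nP|h_n|(0)<\infty$.

\textit{Growth.} Let $r>1$, and let $n$ be large enough that $r\in I_n$. Put $K_2=K_1/P(0,(\alpha,0])$. By \eqref{eq:stop} and \eqref{eq:under},
\[
1=h_n(1)\ge h_n(r)\Pr\nolimits_1(A_r)-K_2.
\]
If $\beta<\infty$, Step 2 gives $\Pr_1(A_r)\ge1/\beta$. If $\beta=\infty$, \eqref{eq:stop} and \eqref{eq:over} give $\Pr_1(A_r)\ge1/(5Cr)$. In both cases $h_n(r)\le K_3r$, with $K_3$ independent of $n$ and $r$. Fact (a) gives $Ph_n^-(r)\le K_1$, so $Ph_n^+(r)\le K_3r+K_1$.

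\textit{Tails.} Fix $z$ and let $r>\max\{z,1\}$. Put $r'=2r$ if $\beta=\infty$, and $r'=(r+\beta)/2$ otherwise. Then $P(r',[r,\beta))\ge\delta_0$ for a constant $\delta_0>0$. This follows from \eqref{eq:PZ} in the first case, and from Markov's inequality applied to $\beta-Z_1$ in the second. By fact (a),
\[
\limsup_n\int_{[r,\beta)}h_n\,dP(z,\cdot)\le P(z,[r,\beta))\,\frac{K_3r'+K_1}{\delta_0}.
\]
The right side tends to zero as $r\to\beta$, because $P(z,\cdot)$ is a probability measure on $I$ with a finite mean. The lower tail is handled in the same way, starting the chain at a fixed negative point and using the local bounds there.

\textit{Limit.} By Helly's theorem, every subsequence has a further subsequence that converges pointwise to a nondecreasing function $h$. By the local and tail bounds, it also converges in $L^1(P(z,\cdot))$ for every $z$. Hence $Ph=h$, and $h$ is continuous by Lemma \ref{lem:cont}. Theorem \ref{thm:liouville} and the normalization show that $h$ is the identity.
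\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Through the change of variables $z=v(b)$, Lemma \ref{lem:stable} applies to the kernel \eqref{eq:kernel}, with limit $v$. Part (2) then follows from Lemma \ref{lem:zeta}.

For part (1), let $n\ge2$. The models $M_n$ and $M$ have the same ranks, and Lemma \ref{lem:match} gives $G_n=G$ on $[-n,n]$. Let $\tilde v_n=v_n\circ G_n^{-1}\circ G$. This function is continuous and increasing, equals $v_n$ on $[-n,n]$, and satisfies $\Delta_n=\tilde v_n(\theta)$. By \eqref{eq:switch}, the two models have the same joint distribution of state and switching point on the event that the switching point lies in $(-n,n)$. Optimality in $M_n$ therefore gives $P\tilde v_n=\tilde v_n$ at $F$-almost every point of $(-n,n)$. By Lemma \ref{lem:cont} this holds throughout $(-n,n)$. Lemma \ref{lem:stable} now gives $v_n\to v$ pointwise, and $P\tilde v_n^{\pm}\to Pv^{\pm}$ pointwise.

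The two models make the same choices at $b=0$, so
\[
L_n=\int_{-\infty}^0P\tilde v_n^+\,dF+\int_0^\infty P\tilde v_n^-\,dF.
\]
The same formula with $v$ gives $L$. By fact (a), both integrands are bounded by $\sup_nP|\tilde v_n|(0)<\infty$ on their domains of integration. Dominated convergence gives $L_n\to L$.
\end{proof}

\end{document}
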